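\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}[thrm]{Lemma}
\newtheorem{crllr}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfntn}[thrm]{Definition}
\newtheorem{xmpl}[thrm]{Example}
\newtheorem{rmrk}[thrm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\ve}{\varepsilon}
\newcommand{\err}{\mathrm{err}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title{Universal consistency of the $k$-NN rule with a learned metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the question of universal consistency of the Large Margin Nearest Neighbour (LMNN) classifier, which runs the $k$-NN rule with a Mahalanobis distance fitted to the same labelled sample. When $k\to\infty$ and $k/n\to0$, LMNN is strongly consistent under every distribution with bounded support in $\R^d$. It is not universally consistent in $\R^2$, and no bound on the tails short of bounded support restores consistency. Discarding the target pairs longer than a fixed constant makes it strongly universally consistent in $\R^d$. The proof rests on a version of Stone's theorem that is uniform over families of distances of bounded Nagata dimension and polynomial complexity. The same tools show that optimizing the leave-one-out performance over all Mahalanobis distances is strongly universally consistent. Finally, for a family of uniformly equivalent norms on $\R^d$, every data-dependent choice of a norm gives a universally consistent rule if and only if the balls centred at zero form a Vapnik--Chervonenkis class.

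\medskip\noindent{\sc R\'esum\'e.}
Nous montrons que le classificateur LMNN est fortement consistant pour toute loi \`a support born\'e dans $\R^d$, qu'aucune autre majoration des queues ne suffit, et qu'une simple troncature le rend universellement consistant. La preuve repose sur une version du th\'eor\`eme de Stone uniforme sur des familles de distances de dimension de Nagata born\'ee. Nous caract\'erisons aussi les familles de normes uniform\'ement \'equivalentes pour lesquelles tout choix de la norme \`a partir des donn\'ees pr\'eserve la consistance universelle.
\end{abstract}

\maketitle

\section*{Introduction}

A nearest neighbour classifier is only as good as the distance it is given, and so in practice the distance is often fitted to the data. A standard procedure is the Large Margin Nearest Neighbour classifier (LMNN) of Weinberger and Saul \cite{WS}. It selects a Mahalanobis distance by minimizing a convex function of the labelled sample, and then applies the $k$-NN rule to that same sample.

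For a distance fixed in advance, universal consistency is by now understood. Stone \cite{stone} established it in the Euclidean space. The work of C\'erou and Guyader \cite{CG}, together with the differentiation theorem of Preiss \cite{preiss} (see also \cite{AQ}), extends it to the separable metric spaces that are sigma-finite dimensional in the sense of Nagata. Collins, Kumari and Pestov \cite{CKP} obtained this extension by Stone's own method, and Pestov \cite{P3} has recently proved the converse for complete spaces. The motivation stated in \cite{CKP} was the absence of a theory of optimization over a set of distances, such as LMNN performs. The last paper of the series \cite[Sect.~1]{P3} records the universal consistency of variable metric rules, and of LMNN by name, as an open question.

The closest earlier results keep the distance away from the labels that vote. Devroye, Gy\"orfi and Lugosi \cite[Th.~26.3]{DGL} consider well-conditioned matrices computed from the unlabelled points. Hatko \cite{hatko}, who points out a gap in their argument, proves universal consistency for uniformly equivalent random norms independent of the sample, and for rules that choose the distance on a separate part of the sample. LMNN escapes these results for two reasons. Its matrix depends on the labels, so Stone's symmetrization does not apply. The matrix may also be ill-conditioned or singular, so the nearest neighbours of a point need not approach it.

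The aim of this article is to answer the question. We work under Stone's conditions $k\to\infty$, $k/n\to0$, and allow atoms, distance ties and singular matrices. \emph{The LMNN rule, unmodified and unregularized, is strongly universally consistent in every bounded subset of $\R^d$} (Theorem \ref{t:lmnn}). \emph{It is not universally consistent in $\R^2$}, and it can fail under a noiseless distribution whose tails decay as fast as we please (Theorem \ref{t:example}). The defect is easy to repair: if the target pairs longer than a fixed constant are left out of the objective, the rule is strongly universally consistent in all of $\R^d$.

The positive result comes from a general theory, in which Nagata dimension again carries the geometry. Consider a family of distances of bounded Nagata dimension that can order a finite sample in only polynomially many ways. We show that the leave-one-out estimate is accurate for any member of the family, however it was chosen (Theorem \ref{t:loo}). We deduce that a learned distance is consistent as soon as, within the training sample, few nearest neighbours are both distant and of the opposite label (Theorem \ref{t:criterion}). For LMNN this condition follows by comparing the objective at the learned matrix $M$ with the objective at $M+I$. Another consequence is that direct optimization of the leave-one-out performance over all Mahalanobis distances is strongly universally consistent (Corollary \ref{c:optimize}).

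Some bound on the complexity of the family is indispensable. A norm on $\R^2$ learned from the sample can destroy consistency while staying within a factor $1+\ve$ of the Euclidean norm. For uniformly equivalent norms we find the exact condition, which is finiteness of the Vapnik--Chervonenkis dimension of the balls centred at zero. Under this condition the norm may even depend on the query (Theorem \ref{t:norms}).

\section{Setting for learning a metric}

The domain is a complete separable metric space $(\Omega,\rho_0)$. When $\Omega=\R^d$, the metric $\rho_0$ is the Euclidean distance $\abs{x-x'}$. The pairs $(X,Y),(X_1,Y_1),(X_2,Y_2),\ldots$ are i.i.d.\ random elements of $\Omega\times\{0,1\}$. We write $\mu$ for the law of $X$, $\eta(x)=P[Y=1\mid X=x]$ for the regression function, $\ell^*$ for the Bayes error, and $[n]=\{1,\ldots,n\}$.

By a \emph{distance} we mean a Borel pseudometric on $\Omega$. Families of distances are indexed by standard Borel spaces, with $\rho(x,x')$ jointly Borel in $(\rho,x,x')$. Events obtained by quantifying over a family are then universally measurable. All choices of a distance from the data are assumed measurable.

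\subsection{Weights and losses}
Fix a distance $\rho$, a labelled sample $(x_l,y_l)_{l\in A}$ with $\sharp A\geq k$, and a query $x$. The $k$-NN rule takes a majority vote among the $k$ nearest neighbours of $x$, with voting ties resolved in favour of $1$. Distance ties are broken uniformly at random, independently of everything else. Following Stone \cite{stone}, let $w_l(x)$ be $1/k$ times the probability that $l$ is selected. Let $r$ be the distance to the $k$-th neighbour, and let $a<k\leq b$ count the sample points in the open and in the closed ball of radius $r$ around $x$. Then
\begin{equation}\label{eq:weights}
w_l(x)=\begin{cases}1/k,&\rho(x,x_l)<r,\\ (k-a)/\bigl(k(b-a)\bigr),&\rho(x,x_l)=r,\\ 0,&\rho(x,x_l)>r.\end{cases}
\end{equation}
The weights sum to one, and the empirical regression function is $\sum_l w_l(x)y_l$. For the random $n$-sample we denote it by $\eta_n$.

A labelled query $(x,y)$ incurs two losses. The \emph{quadratic loss} is $(y-\sum_l w_l(x)y_l)^2$. The \emph{misclassification loss} is the probability, over the tie-breaking, that the vote differs from $y$. Their expectations over the test pair $(X,Y)$, with the $n$-sample and $\rho$ held fixed, are denoted by $Q_n(\rho)$ and $\err_n(\rho)$. The \emph{leave-one-out estimates} $\widehat Q_n(\rho)$ and $\widehat\err_n(\rho)$ are the averages over $i\in[n]$ of the losses of $(X_i,Y_i)$ with respect to the other $n-1$ points. Put $Q^*=\E(Y-\eta(X))^2$, so that $Q_n(\rho)-Q^*=\int(\eta_n-\eta)^2d\mu$.

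Over the tie-breaking, the fraction of ones among the selected labels has mean $\eta_n(x)$ and variance at most $1/(4k)$. The usual bound for plug-in rules \cite[Th.~2.2]{DGL} therefore gives
\begin{equation}\label{eq:plugin}
\err_n(\rho)-\ell^*\leq 2\int\abs{\eta_n-\eta}\,d\mu+k^{-1/2}\leq 2\sqrt{Q_n(\rho)-Q^*}+k^{-1/2}.
\end{equation}
The rule using random distances $\rho_n$ is \emph{consistent} if $\err_n(\rho_n)\to\ell^*$ in probability, and \emph{strongly consistent} if the convergence is almost sure. The word \emph{universally} means that this holds for every law of $(X,Y)$. Our error is averaged over the tie-breaking, which matters for strong consistency: see \cite[Prop.~1.2]{KP} for what happens otherwise.

\subsection{The LMNN rule}
A positive semidefinite $d\times d$ matrix $M$ defines the \emph{Mahalanobis distance} $\rho_M(x,x')=((x-x')^TM(x-x'))^{1/2}$ on $\R^d$. The set $T_i$ of \emph{targets} of $i\in[n]$ consists of the $k$ indices $j\neq i$ with $Y_j=Y_i$ that are nearest to $X_i$ in the Euclidean distance. Ties are broken in any way, and if fewer than $k$ such indices exist, all are taken. Fix $c>0$ and write $D_{ij}=\rho_M(X_i,X_j)^2$. Up to a constant factor, the objective of \cite{WS} is
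\[
F_n(M)=\sum_{i=1}^n\sum_{j\in T_i}\Bigl(D_{ij}+c\sum_{l\colon Y_l\neq Y_i}[1+D_{ij}-D_{il}]_+\Bigr).
\]
We call $[1+D_{ij}-D_{il}]_+$ the \emph{hinge} of the triple $(i,j,l)$.

\begin{dfntn}
An \emph{LMNN rule} is the $k$-NN rule with the distance $\rho_{M_n}$, where $M_n$ is a function of the labelled sample satisfying
\[F_n(M_n)\leq\inf_M F_n(M)+o(nk^2)\]
with a non-random remainder. An LMNN rule \emph{with cut-off} $B\in(0,\infty)$ is defined in the same way, after removing from each $T_i$ the indices $j$ with $\abs{X_i-X_j}>B$.
\end{dfntn}

Exact minimizers are included. The remainder ensures that such rules exist whether or not the infimum is attained.

\subsection{Concentration}
We recall the inequalities we need; see \cite{hoeffding,BLM}. Let $\xi_1,\ldots,\xi_m$ take values in $[0,1]$. If they are independent, or are drawn without replacement from a finite list, then their mean deviates from its expectation by more than $\theta$ with probability at most $2e^{-2m\theta^2}$ (Hoeffding). If they are adapted to a filtration, then their sum exceeds the sum of their conditional expectations given the past by more than $m\theta$ with probability at most $e^{-2m\theta^2}$ (Azuma--Hoeffding). If a function of $n$ independent variables changes by at most $b$ when one of them is changed, then it exceeds its expectation by $t$ with probability at most $e^{-2t^2/(nb^2)}$ (McDiarmid).

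\section{Example of an inconsistent LMNN rule}

The example consists of two parallel segments with different labels, together with a sequence of very light and very distant atoms. At certain sample sizes three of the atoms force LMNN to project the segments onto each other.

\begin{thrm}\label{t:example}
Let $k\to\infty$, $k/n\to0$, $c>0$, and let $\varphi\colon[0,\infty)\to(0,1]$ be non-increasing. There is a distribution on $\R^2\times\{0,1\}$ with $\ell^*=0$ and $P[\abs X>t]\leq\varphi(t)$ for all $t\geq4$, under which every LMNN rule satisfies
\[\limsup_{n\to\infty}\E\,\err_n(\rho_{M_n})\geq 1/25.\]
\end{thrm}

\begin{proof}
\emph{Construction.} The segment $J_0=\{0\}\times[1,4]$ has label $0$ and uniform linear density $1/5$. The segment $J_1=\{1\}\times[2,3]$ has label $1$ and uniform linear density $1/20$. An atom at $(0,-1)$, with label $0$, will receive all the mass left over.

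Put $s_0=0$ and $n_0=1$. At stage $m=1,2,\ldots$ we choose, in this order, numbers $s=s_m$, $A$, $p$, $L$, and a sample size $n=n_m>n_{m-1}$. Write $v=(1,s)$, $\pi(u)=u_2-su_1$ and $h=k_n/n$. The stage adds three atoms:
\[
\begin{array}{lll}
a=Av,&\text{label }1,&\text{mass }2h,\\
b=(A+1)v,&\text{label }0,&\text{mass }p,\\
z=(A+L)v,&\text{label }1,&\text{mass }h/2.
\end{array}
\]
The slope $s\in(s_{m-1},1/2)$ is chosen so that $\pi$ is injective on the earlier atoms, which excludes finitely many values. Observe that $\pi$ is negative on the earlier atoms and vanishes on $a,b,z$, while $\pi(J_0)=[1,4]$ and $\pi(J_1)\subseteq[3/2,3]$. We take $A>0$ so that $\abs a$ exceeds the norms of all points used so far. We require that $L\geq\max\{2,m/p\}$, and that each new atom $x$ has mass at most $2^{-m}\varphi(\abs x)/(30n_{m-1})$. This is achieved by taking $p$ small and then $n$ large.

It follows that the tail bound holds, that the left-over mass is at least $1/4$, and that the $n_m$-sample contains an atom of a later stage with probability at most $2^{-m}$. The labels are deterministic, so $\ell^*=0$.

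Call an event \emph{typical} if its probability tends to one as $n\to\infty$, with the preceding choices fixed and uniformly in the later ones. We take $n_m$ so large that the finitely many typical events named below hold together with probability at least $1-1/m$, and that $h$ is as small as required below. From now on we assume that these events hold and that no later atom occurs.

Typically, each earlier atom occurs more than $k$ times, $b$ occurs at least $np/2>k$ times, $a$ occurs between $k+1$ and $3k$ times, and $z$ occurs between $k/3$ and $2k/3$ times. Also, every sample point on a segment typically has $k$ others on the same segment within distance $1/4$. Hence the targets of a point on a segment lie on that segment, and the targets of an atom other than $z$ are copies of itself. The targets of $z$ are the other copies of $z$ and at least $k/3$ copies of $a$.

\emph{Step 1: the infimum is $O(nk^2)$.} Consider the matrix for which $D_{ij}=\pi(X_i-X_j)^2/h^2$. If $X_i$ is an atom, then $D_{ij}=0$ for all its targets. For small $h$, the hinge of $(i,j,l)$ then vanishes unless $X_i,X_l\in\{a,b,z\}$. There are at most $8nk^2$ such triples, and each has hinge $1$.

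For $X_i$ on a segment, let $r_i$ be the distance to its $k$-th nearest neighbour on that segment, truncated at $1$, and put $t_i=1+r_i/h$. For a target $j$ we have $1+D_{ij}\leq t_i^2$. So the hinge is at most $t_i^2$, and it vanishes unless $\abs{\pi(X_i-X_l)}<t_ih$, which forces $X_l$ to lie on the other segment. Let $\nu_i$ count the points of the other segment satisfying this inequality. The contribution of $i$ to the objective is at most $kt_i^2(1+c\nu_i)$.

We bound the expectation of the last quantity, without conditioning on typical events. Given the sample points on the segment of $X_i$, each remaining point falls on the other segment with linear density at most $1/4$. Hence the conditional expectation of $\nu_i$ is at most $t_ik$. For $t\geq80$ and $th<1$, Chernoff's bound gives
\[P[r_i>th]\leq P[\mathrm{Bin}(n-1,th/20)<k]\leq e^{-t/320}.\]
So $\E t_i^3$ is bounded by an absolute constant. By Markov's inequality there is $C$, depending only on $c$, such that
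\begin{equation}\label{eq:cost}
F_n(M_n)\leq Cnk^2
\end{equation}
with probability at least $9/10-o(1)$ as $m\to\infty$. Assume (\ref{eq:cost}), and write $\norm u=(u^TM_nu)^{1/2}$.

\emph{Step 2: the direction $v$ collapses.} At least $nk^2p/18$ triples have $X_i=z$, $X_j=a$ and $X_l=b$. Each has hinge $1+(2L-1)\norm v^2\geq L\norm v^2$. Thus $\norm v^2\leq18C/(cm)$, which tends to zero.

\emph{Step 3: the vertical direction is stretched.} Put $\beta=\norm{(0,1)}$. Since $u=u_1v+\pi(u)(0,1)$,
\begin{equation}\label{eq:collapse}
\bigl|\norm u-\beta\abs{\pi(u)}\bigr|\leq\abs{u_1}\,\norm v .
\end{equation}
Let $H=200C/c$. The number of pairs with $X_i\in J_1$, $X_l\in J_0$ and $\abs{\pi(X_i-X_l)}\leq Hh$ has mean $(n-1)Hk/50$ and variance $O(nk^2)$. So typically it is at least $Hnk/100$. Let $m$ be so large that $\norm v\leq1/4$. If $\beta Hh\leq1/4$, then by (\ref{eq:collapse}) each of these pairs has $D_{il}\leq1/4$, and so gives $k$ hinges of size at least $3/4$. Their contribution to $F_n(M_n)$ is at least $\frac32Cnk^2$, contradicting (\ref{eq:cost}). Hence $1/\beta<4Hh$, and $\norm v/\beta\leq h/2$ for large $m$.

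\emph{Step 4: the vote.} Let the query $x$ be uniform on $J_1$. By (\ref{eq:collapse}), for $y$ on either segment, $\norm{x-y}/\beta$ differs from $\abs{\pi(x-y)}$ by at most $h/2$. For an atom $y$ in the sample, $\norm{x-y}/\beta\geq3/2-(1+\abs z)h/2>4h$, as $h$ is small. Typically, at least $k$ sample points $y\in J_0$ satisfy $\abs{\pi(x-y)}\leq3h$, the mean number being $6k/5$. Typically, fewer than $k/2$ sample points $y\in J_1$ satisfy $\abs{\pi(x-y)}\leq4h$, the mean number being at most $2k/5$. So the $k$ nearest neighbours of $x$ lie within the $\norm\cdot$-distance $7\beta h/2$, none of them is an atom, and fewer than half have label $1$. The query is misclassified. Along the sequence $(n_m)$ the expected error is therefore at least $\frac1{20}\cdot\frac9{10}-o(1)$.
\end{proof}

Placing the example in a plane shows that LMNN is not universally consistent in $\R^d$ for any $d\geq2$.

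\section{Nagata dimension and families of distances}

A distance has \emph{Nagata dimension at most $\delta$} if every finite family of closed balls has a subfamily that covers all the centres and contains no point more than $\delta+1$ times. In the terminology of \cite{CKP}, this is the dimension on the scale $+\infty$.

\begin{dfntn}\label{d:type}
A family $\D$ of distances has \emph{type $(\delta,V)$} if:
\begin{enumerate}
\item every $\rho\in\D$ has Nagata dimension at most $\delta$;
\item for all $N\geq2$ and $x_1,\ldots,x_N\in\Omega$, the array
\[\bigl(\operatorname{sign}(\rho(x_i,x_j)-\rho(x_i,x_l))\bigr)_{i,j,l\in[N]}\]
takes at most $N^V$ values as $\rho$ runs over $\D$.
\end{enumerate}
It has \emph{finite type} if this holds for some finite $\delta$ and $V$.
\end{dfntn}

\begin{xmpl}\label{ex:seminorm}
Every seminorm on $\R^d$ has Nagata dimension at most $3^d-1$. We recall the classical argument. Go through the balls by decreasing radius, keeping a ball if its centre is not yet covered. The distance between the centres of two kept balls exceeds both radii. Suppose that at least two kept balls contain a point, which we may take to be $0$. Their centres have the form $a_iu_i$ with $a_i>0$ and $\norm{u_i}=1$. If $a_i\geq a_j$ and $i\neq j$, then
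\[a_i<\norm{a_iu_i-a_ju_j}\leq a_i-a_j+a_j\norm{u_i-u_j},\]
so $\norm{u_i-u_j}>1$. Comparing volumes in the quotient by the kernel, we see that there are at most $3^d$ such vectors.
\end{xmpl}

\begin{xmpl}\label{ex:mahalanobis}
The family of all Mahalanobis distances on $\R^d$ has type $(3^d-1,3p)$, where $p=d(d+1)/2$. Indeed, the array is determined by the signs of $q=N\binom N2$ linear functionals of $M$. In a space of dimension $p$, such functionals take at most $\sum_{i\leq p}2^i\binom qi\leq(2q+1)^p\leq N^{3p}$ sign patterns.
\end{xmpl}

We need three deterministic facts. Put $\Lambda=2$ for the quadratic loss and $\Lambda=k$ for the misclassification loss. The first fact is the stability under deletion which goes back to \cite{RW,DW}.

\begin{lmm}\label{l:deletion}
If a set $E$ of indices is deleted from the sample, leaving at least $k$ points, then the loss of $(x,y)$ changes by at most $\min\{1,\Lambda\sum_{l\in E}w_l(x)\}$. Here the weights are those before the deletion.
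\end{lmm}

\begin{proof}
Put $W=\sum_{l\in E}w_l(x)$, and break ties by the same random order before and after the deletion. A selected point that survives remains selected. So no surviving weight decreases, and together they increase by $W$. The empirical regression function thus moves by at most $W$, and the quadratic loss by at most $2W$. The set of selected points changes with probability at most $kW$. Both losses lie in $[0,1]$.
\end{proof}

Given $x_1,\ldots,x_N$ with $N>k$, let $w_{il}$ be the weight of $x_l$ for the query $x_i$ in the sample indexed by $[N]\setminus\{i\}$, and let $w_{ii}=0$. This \emph{weight matrix} depends on $\rho$ only through the array in Definition \ref{d:type}.

\begin{lmm}\label{l:column}
If $\rho$ has Nagata dimension at most $\delta$, then for every $l$,
\[\sum_{i=1}^Nw_{il}\leq2(\delta+1)(1+\ln N).\]
\end{lmm}

\begin{proof}
For $i\neq l$, let $\nu_i\geq2$ be the number of sample points, including $x_i$, in the closed ball of radius $\rho(x_i,x_l)$ around $x_i$. In (\ref{eq:weights}) we have $(k-a)/(b-a)\leq k/b$, and it follows that $w_{il}\leq1/(\nu_i-1)\leq2/\nu_i$. All these balls contain $x_l$. So the centres of those with $\nu_i\leq t$ are covered by at most $\delta+1$ of them, and $\sharp\{i\colon\nu_i\leq t\}\leq(\delta+1)t$. Thus the $s$-th smallest of the numbers $\nu_i$ is at least $s/(\delta+1)$. Now sum over $s$.
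\end{proof}

The logarithm is unavoidable in the presence of distance ties, as the harmonic series example in \cite{CKP} shows. The next lemma is a form of the Hardy--Littlewood type inequality from the same paper.

\begin{lmm}\label{l:HL}
Let $\rho$ have Nagata dimension at most $\delta$, and let $h_1,\ldots,h_N\in[0,1]$ have mean $\bar h$. Then
\[\frac1N\sum_{i,l}w_{il}h_l\leq3\sqrt{(\delta+1)\bar h}.\]
\end{lmm}

\begin{proof}
For $l\neq i$, the weight $w_{il}$ is a non-increasing function of $\rho(x_i,x_l)$. So the $i$-th row is a mixture of uniform distributions on nonempty sets $B\setminus\{i\}$, where $B$ is the set of indices in a closed ball around $x_i$. If $\sum_lw_{il}h_l>\alpha>0$, then one such set $B_i$ satisfies $\sum_{l\in B_i}h_l>\alpha(\sharp B_i-1)\geq\alpha\,\sharp B_i/2$. Cover all these $i$ by a subfamily of the $B_i$ of multiplicity at most $\delta+1$. We see that their number is at most $2(\delta+1)N\bar h/\alpha$. The left-hand side is therefore at most $\alpha+2(\delta+1)\bar h/\alpha$. Optimize in $\alpha$.
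\end{proof}

\section{The leave-one-out estimate for a learned distance}

For a fixed distance in $\R^d$, the accuracy of the leave-one-out estimate is classical \cite{RW,DW}. To handle a learned distance, we combine deletion with the permutation argument of Vapnik and Chervonenkis \cite{VC}. The auxiliary sample is chosen small enough that adding it hardly changes the weight matrix.

Let $R_n$ stand for either $Q_n$ (with $\Lambda=2$) or $\err_n$ (with $\Lambda=k$), and let $\widehat R_n$ be the corresponding leave-one-out estimate.

\begin{thrm}\label{t:loo}
Let $\D$ have type $(\delta,V)$, let $1\leq k<n$, and let $\rho_n$ be a random element of $\D$ depending in any way on the labelled sample. Put $\Gamma=2(\delta+1)(1+\ln2n)$ and $\lambda=(V+1)\ln2n$. With probability at least $1-2n^{-2}$,
\[\bigl|R_n(\rho_n)-\widehat R_n(\rho_n)\bigr|\leq11\Bigl(\frac{\Lambda\Gamma\lambda}{n}\Bigr)^{1/3}.\]
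\end{thrm}

\begin{proof}
Put $\theta=(\Lambda\Gamma\lambda/n)^{1/3}$. We may assume $\theta\leq1$. For $m=\lceil\lambda/\theta^2\rceil$ we have
\[m\theta^2\geq\lambda,\qquad \Lambda\Gamma m/n\leq2\theta,\qquad m/n\leq\theta.\]
Add $m$ new labelled points, independent of the sample and of $\rho_n$. Let $N=n+m\leq2n$, and let $G=\{g_1,\ldots,g_m\}$ be the set of their indices. For $\rho\in\D$, let $(w_{il})$ be the weight matrix of all $N$ points. Let $\ell_i$ be the loss of the $i$-th point with respect to the other $N-1$, and let $\bar\ell$ be the mean of $\ell_1,\ldots,\ell_N$. Define
\[\beta_s=\min\Bigl\{1,\Lambda\sum_{t<s}w_{g_sg_t}\Bigr\},\qquad\beta'_s=\min\Bigl\{1,\Lambda\sum_{t>s}w_{g_sg_t}\Bigr\}.\]
We claim that, with probability at least $1-4(2n)^Ve^{-2\lambda}$, all $\rho\in\D$ satisfy
\begin{equation}\label{eq:three}
\Bigl|\frac1m\sum_{i\in G}\ell_i-\bar\ell\Bigr|\leq\theta,\qquad\frac1m\sum_s\beta_s\leq3\theta,\qquad\frac1m\sum_s\beta'_s\leq3\theta.
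\end{equation}

By exchangeability, we may fix the $N$ labelled points and draw $g_1,\ldots,g_m$ from $[N]$ uniformly without replacement. At most $(2n)^V$ arrays then need to be considered, so fix one. The first inequality fails with probability at most $2e^{-2\lambda}$, by Hoeffding. Given $g_1,\ldots,g_{s-1}$, the index $g_s$ is uniform on a set of more than $n$ elements. By Lemma \ref{l:column}, the conditional expectation of $\beta_s$ is at most $\Lambda m\Gamma/n\leq2\theta$. So the second inequality fails with probability at most $e^{-2\lambda}$, by Azuma--Hoeffding. The third is the second with the order of drawing reversed. The claim follows.

Assume (\ref{eq:three}). Let $H(\rho)$ be the mean loss of the $m$ new points with respect to the original $n$-sample. By Lemma \ref{l:deletion}, deleting $G\setminus\{g_s\}$ changes the loss of $g_s$ by at most $\beta_s+\beta'_s$. Hence $\abs{H(\rho)-\bar\ell}\leq7\theta$.

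By Lemmas \ref{l:deletion} and \ref{l:column}, deleting $G$ changes the sum of the losses of the original points by at most $\Lambda\sum_{l\in G}\sum_iw_{il}\leq\Lambda\Gamma m$. The mean of $\ell_i$ over $i\notin G$ differs from $\bar\ell$ by at most $m/n$. Hence $\abs{\widehat R_n(\rho)-\bar\ell}\leq3\theta$.

Finally, given the original sample and $\rho_n$, the quantity $H(\rho_n)$ is a mean of $m$ independent variables with expectation $R_n(\rho_n)$. So $\abs{H(\rho_n)-R_n(\rho_n)}\leq\theta$ except with probability $2e^{-2\lambda}$. The three bounds add up to $11\theta$, and the total probability of failure is at most $6(2n)^Ve^{-2\lambda}\leq2n^{-2}$.
\end{proof}

By the Borel--Cantelli lemma, $Q_n(\rho_n)-\widehat Q_n(\rho_n)\to0$ almost surely, for any sequence $k<n$. The same holds for the misclassification error when $k=o(n/\ln^2n)$.

\section{From Stone to learned metrics}

Stone's theorem asks that the neighbours of a query approach it. A learned distance may rightly ignore an irrelevant coordinate, and then they do not. We only ask that distant neighbours be harmless.

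Let $(w_{il})$ be the weight matrix of $X_1,\ldots,X_n$ for the distance $\rho$. For $\ve>0$, call $l$ a \emph{far impostor} for $i$ if $\rho_0(X_i,X_l)>\ve$ and $Y_l\neq Y_i$. Let $u_i$ be the sum of $w_{il}$ over the far impostors $l$ for $i$, and put
\[I_n(\rho,\ve)=\frac1n\sum_{i=1}^nu_i.\]
This quantity can be computed from the training sample.

\begin{lmm}\label{l:insample}
Let $\D$ have finite type, and let $k\to\infty$, $k<n$. For every $\gamma>0$ there is $\ve>0$ such that almost surely, for all large $n$ and all $\rho\in\D$,
\[\widehat Q_n(\rho)\leq Q^*+\gamma+2I_n(\rho,\ve).\]
\end{lmm}

\begin{proof}
Let $\kappa>0$. Choose a $\rho_0$-Lipschitz function $\psi\colon\Omega\to[0,1]$ with $\int\abs{\eta-\psi}\,d\mu<\kappa$. Choose $\ve$ so that $\abs{\psi(x)-\psi(x')}\leq\kappa$ whenever $\rho_0(x,x')\leq\ve$. For a given $i$, let $\sum'$ run over the $l$ with $\rho_0(X_i,X_l)\leq\ve$, and $\sum''$ over the others. Then
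\[Y_i-\sum_lw_{il}Y_l=\sum\nolimits''w_{il}(Y_i-Y_l)+(Y_i-\eta(X_i))\sum\nolimits'w_{il}-\sum\nolimits'w_{il}(Y_l-\eta(X_i)).\]
The first term has absolute value $u_i$, and the second at most $\abs{Y_i-\eta(X_i)}$. Let $e_i$ be the absolute value of the third. If $a,b\in[0,1]$, $t\geq0$ and $a\leq b+t$, then $a^2\leq b^2+2t$. Consequently,
\[\widehat Q_n(\rho)\leq\frac1n\sum_i(Y_i-\eta(X_i))^2+2I_n(\rho,\ve)+\frac2n\sum_ie_i.\]
The first term on the right tends to $Q^*$ almost surely.

Put $h_l=\abs{\eta(X_l)-\psi(X_l)}$, with mean $\bar h$, and
\[\Phi(\rho)=\frac1n\sum_i\Bigl|\sum\nolimits'w_{il}(Y_l-\eta(X_l))\Bigr|.\]
For $l$ in $\sum'$ we have $\abs{\eta(X_l)-\eta(X_i)}\leq h_l+\kappa+h_i$. So by Lemma \ref{l:HL},
\[\frac1n\sum_ie_i\leq\Phi(\rho)+3\sqrt{(\delta+1)\bar h}+\kappa+\bar h,\]
and almost surely $\bar h<\kappa$ for large $n$. Since $\kappa$ is arbitrary, it remains to show that $\sup_\rho\Phi(\rho)\to0$ almost surely.

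Condition on $X_1,\ldots,X_n$. There are at most $n^V$ weight matrices, and they do not depend on the labels. For each of them $\sum_lw_{il}^2\leq1/k$, so the conditional expectation of $\Phi$ is at most $1/(2\sqrt k)$. By Lemma \ref{l:column}, changing one label changes $\Phi$ by at most $\Gamma/n$, with $\Gamma$ as in Theorem \ref{t:loo}. McDiarmid's inequality gives
\[P\Bigl[\sup_\rho\Phi(\rho)>\frac1{2\sqrt k}+n^{-1/4}\Bigr]\leq n^V\exp(-2\sqrt n/\Gamma^2),\]
which is summable in $n$.
\end{proof}

\begin{thrm}\label{t:criterion}
Let $\D$ have finite type, let $k\to\infty$, $k<n$, and let $\rho_n\in\D$ depend in any way on the labelled sample. Suppose that $I_n(\rho_n,\ve)\to0$ almost surely (resp.\ in probability) for every $\ve>0$. Then $Q_n(\rho_n)\to Q^*$ in the same sense, and the $k$-NN rule with the distances $\rho_n$ is strongly consistent (resp.\ consistent).
\end{thrm}

\begin{proof}
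Given $\gamma>0$, Theorem \ref{t:loo} and Lemma \ref{l:insample} show that, almost surely,
\[Q^*\leq Q_n(\rho_n)\leq\widehat Q_n(\rho_n)+o(1)\leq Q^*+\gamma+2I_n(\rho_n,\ve)+o(1).\]
Now apply (\ref{eq:plugin}).
\end{proof}

\begin{crllr}\label{c:optimize}
Let $\D$ have finite type and contain $\rho_0$; for instance, let $\D$ be the family of all Mahalanobis distances on $\R^d$. Let $k\to\infty$, $k/n\to0$. The $k$-NN rule with a distance $\rho_n$ minimizing $\widehat Q_n$ over $\D$ is strongly universally consistent. The same holds for a minimizer of $\widehat\err_n$, provided $k=o(n/\ln^2n)$.
\end{crllr}

\begin{proof}
The minima exist, since both estimates take finitely many values on $\D$. Partition $\Omega$ into countably many Borel cells of $\rho_0$-diameter at most $\ve$. Almost surely, each cell of positive measure eventually holds more than $k$ sample points, and then $u_i=0$ for the distance $\rho_0$ at all of them. Finitely many such cells carry almost all the mass, so $I_n(\rho_0,\ve)\to0$ almost surely. By Theorem \ref{t:criterion}, $Q_n(\rho_0)\to Q^*$ and $\err_n(\rho_0)\to\ell^*$. By Theorem \ref{t:loo}, almost surely,
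\[R_n(\rho_n)\leq\widehat R_n(\rho_n)+o(1)\leq\widehat R_n(\rho_0)+o(1)\leq R_n(\rho_0)+o(1).\]
In the quadratic case we conclude by (\ref{eq:plugin}).
\end{proof}

\section{Consistency of the LMNN rule}

Adding the identity matrix to $M$ costs little, because targets are close in the Euclidean distance. On the other hand, it gains a fixed amount on each triple in which a far impostor is at least as close as a target. So a nearly optimal $M$ has few far impostors.

To make this precise, consider the objective with cut-off $B$. Let $0<\ve\leq1$ and $0<\tau\leq\min\{B,\ve/2\}$. Call $i$ \emph{regular} if it has $k$ targets, all within Euclidean distance $\tau$ of $X_i$. Let $U$ be the set of those $l$ for which $\abs{X_l-X_i}\leq B$ for some irregular $i$. In particular, $U$ contains all the irregular indices.

\begin{lmm}\label{l:margin}
For every labelled sample in $\R^d$ and every $M$, the numbers $u_i$ computed for $\rho_M$ and $\ve$ satisfy
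\[\frac{3\ve^2}{4n}\sum_{i\ \mathrm{regular}}u_i^2\leq\Bigl(3^d+\frac1{ck}\Bigr)\Bigl(\tau^2+B^2\,\frac{\sharp U}n\Bigr)+\frac{F_n(M)-F_n(M+I)}{cnk^2}.\]
\end{lmm}

\begin{proof}
Put $W=n\tau^2+B^2\,\sharp U$. Passing from $M$ to $M+I$ adds $\abs{X_i-X_j}^2$ to $D_{ij}$. So the sum of the terms $D_{ij}$, $j\in T_i$, increases by at most $kW$.

\emph{Hinges that increase.} The hinge of $(i,j,l)$ can increase only if $\abs{X_i-X_l}<\abs{X_i-X_j}$. The increase is then at most $B^2$. It is at most $\tau^2$ if $l\notin U$, because in that case $i$ is regular. Fix $l$, and consider the indices $i$ occurring in such a triple; they all have the same label. The closed Euclidean ball around $X_i$ passing through $X_l$ contains at most $k$ sample points with this label, namely $X_i$ and some of its targets other than $j$. All these balls contain $X_l$, so by Example \ref{ex:seminorm} their centres are covered by at most $3^d$ of them. Thus there are at most $3^dk$ indices $i$, and at most $3^dk^2$ pairs $(i,j)$. Altogether the hinges gain at most $3^dk^2W$.

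\emph{Hinges that decrease.} Let $i$ be regular. Call a pair $(j,l)$ \emph{inverted} if $j\in T_i$, $l$ is a far impostor for $i$, and $D_{il}\leq D_{ij}$ for the matrix $M$. The hinge of such a triple is at least $1$, and its argument decreases by at least $\ve^2-\tau^2\geq3\ve^2/4$. So the hinge itself decreases by at least $3\ve^2/4$.

Suppose that, for some outcome of the tie-breaking, $f$ of the $k$ selected $\rho_M$-neighbours of $X_i$ are far impostors. These are not targets, so at least $f$ of the $k$ targets are not selected. Each unselected target forms an inverted pair with each selected far impostor. The number of inverted pairs does not depend on the tie-breaking, and so it is at least $\E f^2\geq(\E f)^2=k^2u_i^2$.

Summing up,
\[F_n(M+I)-F_n(M)\leq kW+c\,3^dk^2W-c\,\frac{3\ve^2}4\,k^2\sum_{i\ \mathrm{regular}}u_i^2.\]
Divide by $cnk^2$.
\end{proof}

We can now prove the principal result.

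\begin{thrm}\label{t:lmnn}
Let $k\to\infty$, $k/n\to0$ and $c>0$.
\begin{enumerate}
\item Every LMNN rule is strongly consistent under every distribution on $\R^d\times\{0,1\}$ for which $\mu$ has bounded support.
\item For every $B\in(0,\infty)$, every LMNN rule with cut-off $B$ is strongly universally consistent in $\R^d$.
\end{enumerate}
\end{thrm}

\begin{proof}
If $B$ exceeds the diameter of the support, the cut-off removes nothing. So it suffices to prove the second statement.

Fix $\ve\in(0,1]$ and $\tau$ as above. Given $t>0$, partition the ball $\{\abs x\leq t\}$ into finitely many Borel cells of diameter at most $\tau$. Almost surely, for large $n$, each pair consisting of a cell and a label is represented either by no sample point (if it has probability zero) or by more than $k$ of them. Then every $i$ with $\abs{X_i}\leq t$ is regular, and $U\subseteq\{l\colon\abs{X_l}>t-B\}$. By the law of large numbers, and since $t$ is arbitrary, $\sharp U/n\to0$ almost surely.

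We have $F_n(M_n)-F_n(M_n+I)\leq o(nk^2)$. The irregular indices contribute at most $\sharp U/n$ to $I_n$. So Lemma \ref{l:margin} and the Cauchy--Schwarz inequality give, almost surely,
\[\limsup_{n\to\infty}I_n(\rho_{M_n},\ve)\leq\frac{2\tau}{\ve}\,3^{(d-1)/2}.\]
Letting $\tau\to0$, we obtain $I_n(\rho_{M_n},\ve)\to0$ almost surely. The same follows for $\ve>1$ by monotonicity. By Example \ref{ex:mahalanobis}, Theorem \ref{t:criterion} applies.
\end{proof}

\section{Families of norms and VC dimension}

A family $\D$ of norms on $\R^d$ is \emph{uniformly equivalent} if there is $K\geq1$ with $K^{-1}\abs u\leq\norm u\leq K\abs u$ for all $u$ and all its members. For such families we can say exactly when learning the norm is safe. Cone arguments for families of this kind occur already in \cite{DGL,hatko}. Rules whose norm varies with the query are also used in practice, see e.g.\ \cite{HT}.

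Recall that a class of sets \emph{shatters} a finite set $S$ if every subset of $S$ is the trace on $S$ of a member of the class. Its \emph{VC dimension} is the supremum of the sizes of shattered sets. By Sauer's lemma, a class of VC dimension $V$ has at most $(\nu+1)^V$ traces on $\nu$ points.

\begin{thrm}\label{t:norms}
Let $\D$ be a uniformly equivalent family of norms on $\R^d$, and fix any sequence $k\to\infty$ with $k/n\to0$. The following are equivalent.
\begin{enumerate}
\item The balls $\{u\colon\norm u\leq r\}$, where $\norm\cdot\in\D$ and $r>0$, form a class of finite VC dimension.
\item The $k$-NN rule is universally consistent for every choice of a norm from $\D$ as a function of the labelled sample and of the query.
\item The $k$-NN rule is universally consistent for every choice of a norm from $\D$ as a function of the labelled sample.
\end{enumerate}
\end{thrm}

\begin{proof}
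$(1)\Rightarrow(2)$. Partition the Euclidean unit sphere into finitely many, say $C$, Borel sets of diameter less than $K^{-2}$. For each $z$, this divides $\R^d\setminus\{z\}$ into $C$ cones with vertex $z$. Suppose $x=z+\alpha a$ and $y=z+\beta b$ lie in the same cone, where $\abs a=\abs b=1$ and $0<\beta\leq\alpha$. Every norm of the family satisfies $\norm{a-b}<1/K\leq\norm a$, and so
\begin{equation}\label{eq:cone}
\norm{x-y}\leq(\alpha-\beta)\norm a+\beta\norm{a-b}<\norm{x-z}.
\end{equation}

Call $l$ a \emph{candidate} for $x$ if $X_l\neq x$ and the cone with vertex $X_l$ containing $x$ holds fewer than $k$ sample points $X_j$ with $\abs{X_j-X_l}\leq\abs{x-X_l}$. The set $Z(x)$ of candidates depends neither on the labels nor on the norm. By (\ref{eq:cone}), whichever norm is chosen, every $l$ with $w_l(x)>0$ and $X_l\neq x$ is a candidate.

Take the $n+1$ points $X,X_1,\ldots,X_n$, and let each serve as a query for the other $n$. A given point is a candidate for at most $k$ queries in each of its cones, as one sees by looking at the farthest such query. By exchangeability, for every Borel function $h\geq0$,
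\begin{equation}\label{eq:candidates}
\E\sum_{l\in Z(X)}h(X_l)\leq Ck\int h\,d\mu.
\end{equation}

By the first inequality in (\ref{eq:plugin}), it is enough to show that $\E\abs{\eta_n(X)-\eta(X)}\to0$. If $x$ is an atom of $\mu$, then eventually $k$ sample points coincide with $x$. For every norm, $\eta_n(x)$ is then the mean label of all the sample points at $x$, and it tends to $\eta(x)$. So we restrict all expectations to the event that $X$ is not an atom. There, almost surely, every index of positive weight is a candidate.

Let $\psi$ be a Lipschitz function into $[0,1]$ and $h=\abs{\eta-\psi}$. The points of positive weight lie within $K^2$ times the Euclidean distance from $X$ to its $k$-th neighbour. This distance tends to zero in probability by the Cover--Hart lemma (see \cite[Lemma~5.1]{DGL}). Since $w_l\leq1/k$, (\ref{eq:candidates}) gives
\[\limsup_{n\to\infty}\E\sum_lw_l(X)\abs{\eta(X_l)-\eta(X)}\leq(C+1)\int h\,d\mu,\]
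and the right-hand side can be made arbitrarily small.

It remains to bound the noise. By (\ref{eq:weights}), the vector $(kw_l(X))_l$ is a convex combination of the indicators of an open and a closed ball around $X$. On a finite sample, an open ball has the same trace as a slightly smaller closed one. Therefore
\[\Bigl|\sum_lw_l(X)(Y_l-\eta(X_l))\Bigr|\leq\frac1k\max_S\Bigl|\sum_{l\in S}(Y_l-\eta(X_l))\Bigr|,\]
where $S$ runs over the traces on $Z(X)$ of the closed balls around $X$ for all the norms of the family. If $\nu=\sharp Z(X)$ and $V$ is the VC dimension, there are at most $(\nu+1)^V$ such traces. Given the unlabelled points, each sum is sub-Gaussian with variance factor $\nu/4$. By the maximal inequality \cite[Sect.~2.5]{BLM}, the conditional expectation of the maximum is at most
\[\Bigl(\frac\nu2\ln\bigl(2(\nu+1)^V\bigr)\Bigr)^{1/2}\leq C_V\,\nu^{3/4},\]
with $C_V$ depending only on $V$. Since $\E\nu\leq Ck$ by (\ref{eq:candidates}), Jensen's inequality bounds the expected noise by $C_V(Ck)^{3/4}/k$, which tends to zero.

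$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Suppose the VC dimension is infinite. We take $\eta\equiv1/4$, so that $\ell^*=1/4$, and construct $\mu$ on a Cantor set. Generation $m$ will consist of finitely many disjoint closed Euclidean balls, called cells, of diameter at most $1/m$. Each cell contains the same number of cells of the next generation, and $\mu$ gives equal mass to all the cells of a generation. Generation $0$ is a single ball.

Suppose generation $m-1$ has $q$ cells. Choose $n=n_m>n_{m-1}$ so large that some multiple $J$ of $q$ satisfies $8\leq n/(Jk)\leq9$. Pick distinct points $a_1,\ldots,a_J$, with $J/q$ of them in the interior of each cell. Put $N=mn^2$. Take a shattered set $S$ of $31NJ$ vectors, and split it into parts $S_1,\ldots,S_J$ of equal size. Note that $0\notin S$.

For each $E\subseteq S$, fix a norm $\norm\cdot_E\in\D$ and a radius $r_E>0$ such that $\norm u_E<r_E$ on $E$ and $\norm u_E>r_E$ on $S\setminus E$. We may take $r_E\leq2K\max_S\abs u$. Scale $S$ and the radii $r_E$ by a common factor, so small that the closed Euclidean balls of radius $2K^2\max_S\abs u$ around the points $a_j$ are disjoint and lie in the interiors of their cells.

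For each $j$, generation $m$ contains $N$ cells close to $a_j$, forming the $j$-th \emph{core}, and one \emph{satellite} cell around $a_j+u$ for each $u\in S_j$. Only finitely many strict inequalities are involved, so we can make the cells small enough, and the cores close enough to the points $a_j$, for the following to hold. For every $E$, every $j$ and every $x$ in the $j$-th core, the closed $\norm\cdot_E$-ball of radius $r_E$ around $x$ contains that core and the satellites indexed by $E\cap S_j$, and meets no other cell of generation $m$.

At the sample size $n_m$ we use the norm $\norm\cdot_E$, where $E$ indexes the satellites containing no sample point with label $0$. At other sample sizes we use any fixed norm of the family. With probability at least $1-1/m$, no cell of generation $m$ contains two sample points. In that case every satellite containing a point with label $1$ is indexed by $E$.

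The number of sample points in the $j$-th core is binomial with mean $n/(32J)\leq9k/32$. The number of points with label $1$ in the satellites indexed by $S_j$ is binomial with mean $31n/(128J)\geq31k/16$. So, with probability tending to one uniformly in $j$, the above ball contains at least $k$ sample points, of which fewer than $k/2$ have label $0$. The rule then predicts $1$ throughout the $j$-th core. The cores have total mass $1/32$, and predicting $1$ raises the conditional error by $1/2$. Along $(n_m)$ the expected error is thus at least $1/4+1/64-o(1)$, and the rule is not consistent.
\end{proof}

\begin{xmpl}
Let $\D$ consist of all norms on $\R^2$ with $\abs u\leq\norm u\leq(1+\ve)\abs u$. Take a finite subset $S$ of an open half of the unit circle. For $E\subseteq S$, the convex hull of $\pm E$ and the disc of radius $1/(1+\ve)$ is the unit ball of such a norm, and its trace on $S$ is $E$. So the VC dimension is infinite, and some way of learning a norm from $\D$ is inconsistent. Yet every member of $\D$ has Nagata dimension at most $8$, and $I_n\to0$ for every choice of the norm, by uniform equivalence. Thus the second condition of Definition \ref{d:type} cannot be omitted from Theorem \ref{t:criterion}.
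\end{xmpl}

\section*{Concluding remarks}

The theory is not confined to linear changes of coordinates. For any Borel map $f\colon\Omega\to\R^p$, the distance $\abs{f(x)-f(x')}$ has Nagata dimension at most $3^p-1$, by Example \ref{ex:seminorm}. So Theorems \ref{t:loo} and \ref{t:criterion} apply to every family of learned embeddings into $\R^p$ that satisfies the counting condition of Definition \ref{d:type}.

Two questions remain. First, we have not shown that the restriction $k=o(n/\ln^2n)$ in the second statement of Corollary \ref{c:optimize} can be relaxed to $k/n\to0$. Second, Theorem \ref{t:norms} characterizes the safe families among uniformly equivalent norms, while \cite{P3} characterizes the families consisting of a single complete separable metric. Is there a common generalization to arbitrary families of metrics?

\end{document}
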